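\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\bZ{{\mathbb Z}}
\def\bQ{{\mathbb Q}}
\def\bR{{\mathbb R}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cF{{\mathcal F}}
\def\cS{{\mathcal S}}
\def\del{{\partial}}
\def\bh{{\mathbf h}}
\def\bj{{\mathbf j}}
\def\bg{{\mathbf g}}
\def\by{{\mathbf y}}
\def\one{{\mathbf 1}}
\def\tX{{\widetilde X}}

\begin{document}

\title{Fibering and Seifert surfaces of Floer minimal knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent {\bf Abstract.}
We prove that a Floer minimal knot in the branched double cover of a non-split alternating link fibers iff it has non-zero linking number in $\bQ/\bZ$ with the lift of every crossing arc of a reduced alternating diagram.
The case of two-bridge links is the theorem of Greene and Luecke on simple knots in lens spaces.
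For a simple knot we also classify the taut Seifert surfaces.
There is just one iff the order of the knot divides at most one remainder in the Euclidean algorithm, which answers a question of Baker.
Finally, we show that two corollaries of the Greene--Luecke theorem fail in general $L$-spaces.

\section{Introduction.}

\subsection{Background.}

A rational homology sphere $Y$ is an {\bf $L$-space} when $\widehat{\mathrm{HF}}(Y)$ has rank $|H_1(Y)|$.
A knot $K$ in an $L$-space is {\bf Floer minimal}, or Floer simple, when $\widehat{\mathrm{HFK}}(K)$ has this rank too.
The basic examples are the simple knots in lens spaces.
We say that $K$ {\bf fibers} if its exterior fibers over the circle, and the {\bf order} of $K$ is the order of $[K]\in H_1(Y)$.
A {\bf Seifert surface} is a connected, oriented surface properly embedded in the exterior whose boundary is a non-empty family of parallel curves oriented coherently with $K$.
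It is {\bf taut} if its Euler characteristic is maximal.

Ozsv\'ath and Szab\'o showed that primitive simple knots fiber \cite{OSlens}, and Ni and Wu expressed the fibering of a Floer minimal knot in terms of correction terms \cite{NW}.
Greene and Luecke then found an explicit criterion in lens spaces \cite{GL}.
Write the Euclidean algorithm for coprime $p>q>0$ as
\[
r_{-1}=p,\quad r_0=q,\quad r_{i-1}=d_{i+1}r_i+r_{i+1},\quad r_{n-1}=1,\quad r_n=0 .
\]
They proved that a Floer minimal knot of order $\theta$ in $L(p,q)$ fibers iff $\theta$ divides none of the remainders $r_1,\dots,r_{n-1}$.
They also computed the leading coefficient of its Alexander polynomial, and they left three questions.
\begin{enumerate}
\item[(Q1)] If $K_1$ and $K_2$ are Floer minimal knots in an $L$-space, $[K_1]$ is a multiple of $[K_2]$, and $K_1$ fibers, must $K_2$ fiber?
\item[(Q2)] Must a Floer minimal knot of order $\theta$ in an $L$-space $Y$ fiber if $(\theta+1)^2>|H_1(Y)|+1$?
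\item[(Q3)] (Baker) Is the taut Seifert surface of a simple knot unique?
\end{enumerate}
The first two have positive answers in lens spaces \cite[Corollaries 1.3 and 1.4]{GL}.
Here we extend their theorem to the branched double covers of all non-split alternating links, and we answer all three questions.

\subsection{The main result.}

Let $L$ be a non-trivial, non-split alternating link, and let $\Sigma(L)$ be its branched double cover.
Fix a reduced alternating diagram of $L$ with Tait graph $G$, whose edge set $E$ is the set of crossings.
The vertical arc joining the two strands at a crossing $e$ lifts to a knot $\kappa_e\subset\Sigma(L)$, which we orient arbitrarily.
For a knot $K\subset\Sigma(L)$, let $u_e\in[0,1)$ represent the linking number of $[K]$ and $[\kappa_e]$ in $\bQ/\bZ$.
Call $e$ {\bf harmonic} for $K$ if $u_e=0$, and let $Z(K)\subset E$ be the set of harmonic crossings.

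\begin{thm}\label{t:fiber}
A Floer minimal knot in $\Sigma(L)$ fibers iff no crossing is harmonic for it.
\end{thm}

We obtain this from a more precise statement.

\begin{thm}\label{t:coeff}
Let $K\subset\Sigma(L)$ be a Floer minimal knot of order $\theta$ with taut Seifert surface $F$. Then
\[
1-\chi(F)/\theta=\sum_{e\in E}u_e(1-u_e),
\]
and the leading coefficient of the Alexander polynomial of $K$ is the number of distinct sets $T\cap Z(K)$, as $T$ ranges over the spanning trees of $G$.
\end{thm}

\begin{cor}\label{c:heredity}
Question \textup{(Q1)} has a positive answer in $\Sigma(L)$.
\end{cor}

\begin{proof}
If $[K_1]$ is a multiple of $[K_2]$, then $Z(K_2)\subset Z(K_1)$.
\end{proof}

The knots $\kappa_e$ supply examples in every $\Sigma(L)$.
Regard $G$ as an electrical network of unit resistors.

\begin{cor}\label{c:current}
Each $\kappa_e$ is Floer minimal. It fibers iff a battery inserted in the edge $e$ drives a non-zero current through every edge of $G$.
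\end{cor}

\subsection{Notation for simple knots.}\label{ss:notation}

Let $\alpha$ and $\beta$ be the closed geodesics through the origin of $T=\bR^2/\bZ^2$ in the directions $(1,0)$ and $(q,p)$.
They bound meridian disks $D_\alpha\subset V_\alpha$ and $D_\beta\subset V_\beta$ in the Heegaard solid tori of $L(p,q)$.
For $0<k<p$, let $x_0,x_k\in\alpha\cap\beta$ be the images of $0$ and $\xi=(k/p,0)$.
The {\bf simple knot} $K(p,q,k)$ is the union of arcs $\delta\subset D_\alpha$ and $\epsilon\subset D_\beta$ joining these points.
Its order is $\theta=p/\gcd(p,k)>1$.

Choose $q'$ with $qq'\equiv1\pmod p$, and let $u_i$ be the fractional part of $r_iq'k/p$.
Thus $u_i=0$ iff $\theta\mid r_i$.
The standard diagram of the two-bridge link covered by $L(p,q)$ has twist regions with $d_1,\dots,d_n$ crossings.
For a crossing $e$ in the $(i+1)$-st region, $\kappa_e$ is the curve on $T$ whose slope is the $i$-th convergent of $p/q$, and $u_e\equiv\pm u_i\pmod 1$.
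Theorem \ref{t:fiber} therefore specializes to the theorem of Greene and Luecke.

Let $i_1<\dots<i_m$ be the indices $0<i<n$ with $\theta\mid r_i$, and put
\[
s_b=\theta\sum_{i_b<i<i_{b+1}}d_{i+1}\,u_i(1-u_i),\qquad 1\le b<m .
\]

\subsection{Secondary results.}

The Greene--Luecke theorem says that $K(p,q,k)$ fibers iff $m=0$. The next result describes all of its taut Seifert surfaces for every $m$.

\begin{thm}\label{t:count}
Up to isotopy in its exterior, the simple knot $K(p,q,k)$ has exactly $\prod_{b=1}^{m-1}(s_b+1)$ taut Seifert surfaces.
All of them are carried by one branched surface.
\end{thm}

\begin{cor}\label{c:baker}
A simple knot in $L(p,q)$ has a unique taut Seifert surface iff its order divides at most one of $r_1,\dots,r_{n-1}$.
\end{cor}

\begin{proof}
Consecutive remainders are coprime, so each $s_b$ is positive.
\end{proof}

\noindent{\em Example.}
For $j\ge1$, the pair $(18j+12,6j+5)$ has coefficients $2,1,2j,1,2$ and remainders $6j+2,3,2,1$.
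The simple knot of order two in this lens space has $m=2$ and $s_1=j$, so it has exactly $j+1$ taut Seifert surfaces.
In particular, $K(30,11,15)$ has two, and the answer to (Q3) is negative.

The answers to (Q1) and (Q2) are negative as well.

\begin{thm}\label{t:counter}
For each $a\ge3$ prime to $5$, there is an $L$-space with first homology $\bZ/5a$ that contains two Floer minimal knots of order $5$, of which one fibers and the other does not.
The second has hyperbolic exterior.
\end{thm}

The two knots generate the same subgroup, which settles (Q1), and the case $a=3$ settles (Q2).
So Corollary \ref{c:heredity} needs a hypothesis on the ambient $L$-space.

\subsection{Complements.}

{\em Earlier work.}
Greene and Luecke remark that one might approach their theorem through correction terms, and Section \ref{s:flows} takes that route.
It rests on the formula of Ozsv\'ath and Szab\'o \cite{OSdouble} and on Greene's description of it by orientations of graphs \cite{Gr}.
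Ni and Wu used the same formula to study classes of order two \cite{NW2}.

The construction of surfaces from a strip of Farey triangles goes back to Floyd and Hatcher \cite{FH} and Hatcher and Thurston \cite{HT}.
Greene, Liang, and Luecke use the level arcs of a Seifert surface in their classification of the simple knots of genus zero \cite{GLL}.
Baker classified the knots in lens spaces whose exteriors contain once-punctured tori \cite{Ba}, and $K(30,11,15)$ is such a knot.
The principle that two non-product pieces in the complement of a taut surface yield a second taut surface appears in work of Agol and Zhang \cite{AZ}.

{\em Scope.}
We do not claim that every homology class of $\Sigma(L)$ contains a Floer minimal knot.
Theorem \ref{t:count} is proved for simple knots only, and its proof uses no Floer homology.

\subsection{Organization.}
Section \ref{s:flows} proves Theorems \ref{t:fiber} and \ref{t:coeff} and Corollary \ref{c:current}.
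Section \ref{s:branched} constructs the surfaces counted in Theorem \ref{t:count}, and Section \ref{s:classify} shows that there are no others.
Section \ref{s:counter} proves Theorem \ref{t:counter}.

\section{Correction terms and flows.}\label{s:flows}

\subsection{Input from Floer homology.}

We quote three results. The first is from \cite[Theorems 2.2 and 2.3 and Section 5]{NW}; for part (2), see also \cite[Section 1.4]{GL}.

\begin{thm}[Ni--Wu]\label{t:NW}
Let $K$ be a Floer minimal knot of order $\theta$ in an $L$-space $Y$, with taut Seifert surface $F$.
Define $\varphi(s)=d(Y,s+\mathrm{PD}[K])-d(Y,s)$ on $\mathrm{Spin}^c(Y)$.
\begin{enumerate}
\item The maximum of $\varphi$ is $1-\chi(F)/\theta$.
\item The number of maximizers of $\varphi$ is the leading coefficient of the Alexander polynomial of $K$.
\item If the exterior of $K$ is irreducible, then $K$ fibers iff this number is one.
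\end{enumerate}
\end{thm}

By conjugation invariance of $d$, the functions $\varphi$ and $-\varphi$ take the same values equally often.
Hence the orientations of $Y$ and $K$ play no role.

\begin{thm}[Rasmussen--Rasmussen \cite{RR}]\label{t:RR}
If a rational homology solid torus has at least two $L$-space fillings, then its $L$-space slopes form an interval that misses the rational longitude.
The core of the filling along an interior slope of this interval is Floer minimal.
\end{thm}

Let $G$ be a connected graph with oriented edges.
Let $\cF$ and $\cC$ be the lattices of flows and cuts in $\bZ^E$, each the orthogonal complement of the other, and let $\pi$ be the orthogonal projection to $\cF\otimes\bR$.
Then $\pi(\bZ^E)$ is the dual lattice $\cF^*$, so $\cF^*/\cF=\bZ^E/(\cF\oplus\cC)$.
This group acts freely and transitively on
\[
\cS(G)=(\tfrac12+\bZ)^E/(\cF\oplus\cC).
\]
For $s\in\cS(G)$, put $N(s)=\min\{|\pi x|^2: x\in s\}$.

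\begin{thm}[Ozsv\'ath--Szab\'o {\cite[Section 3]{OSdouble}}; see also \cite{Gr}]\label{t:OS}
Let $G$ be the Tait graph of a connected alternating diagram of $L$.
Then $Y=\Sigma(L)$ is an $L$-space, and there are compatible identifications $H_1(Y)=\cF^*/\cF$ and $\mathrm{Spin}^c(Y)=\cS(G)$ under which, for one orientation of $Y$,
\[
d(Y,s)=N(s)-\tfrac14\,\mathrm{rk}\,\cF .
\]
\end{thm}

These identifications come from a definite 4-manifold with intersection lattice $\pm\cF$.
It has a 2-handle for each crossing $e$, with belt circle $\kappa_e$.
Thus $[\kappa_e]=\pm\pi(e)$, and the linking form is the inner product modulo $1$, up to sign.
If $v\in\cF^*$ represents $[K]$, it follows that $u_e\equiv\pm\langle v,\pi(e)\rangle=\pm v_e\pmod1$.

\subsection{Locating the maximizers.}

Call a point of $\{\pm\frac12\}^E$ an {\bf orientation}.
The next lemma is known \cite{Gi,Gr}, and we include its short proof.

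\begin{lem}\label{l:orient}
\begin{enumerate}
\item Each $s\in\cS(G)$ contains an orientation, and $|\pi x|^2=N(s)$ for every orientation $x\in s$.
\item Suppose that $x,x'$ are orientations and $x-x'=y+z$ with $y\in\cF$ and $z\in\cC$. Then $x-y$ and $x-z$ are orientations, and $y$ and $z$ have disjoint supports.
\end{enumerate}
\end{lem}

\begin{proof}
Let $x$ be a shortest element of $s$, and direct each edge $e$ by the sign of $x_e$.
Every edge lies in a directed cycle or a directed cut.
If $|x_e|>\frac12$, then subtracting such a cycle or cut through $e$ shortens $x$.
So $x$ is an orientation.
All orientations have the same length, so the shortest elements of $s$ are exactly the orientations in $s$.
An element is shortest iff its two orthogonal components are separately shortest, which proves (1).

In (2), each of $x-y$ and $x-z$ has one component in common with $x$ and the other with $x'$, so both are shortest.
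Hence $y_e$, $z_e$, and $y_e+z_e$ all lie in $\{0,2x_e\}$.
\end{proof}

\begin{prop}\label{p:max}
Let $h\subset\cF^*$ be a coset of $\cF$, let $u_e$ be the common fractional part of the coordinates $v_e$ for $v\in h$, and let $Z=\{e: u_e=0\}$.
Then
\[
\max_s\,\big(N(s)-N(s-h)\big)=\sum_eu_e(1-u_e).
\]
There are signs $\varepsilon_e$, for $e\notin Z$, such that the maximizers are the classes of the orientations $x$ with $x_e=\varepsilon_e/2$ for all $e\notin Z$.
\end{prop}

\begin{proof}
Let $x\in s$ be an orientation. By Lemma \ref{l:orient}(1),
\[
N(s)-N(s-h)=|\pi x|^2-\min_{v\in h}|\pi x-v|^2=\max_{v\in h}\sum_e(2x_ev_e-v_e^2).
\]
We have $2x_ev_e-v_e^2\le|v_e|(1-|v_e|)\le u_e(1-u_e)$, with equality throughout iff $0\le2x_ev_e\le1$.
So the stated sum is an upper bound, and $s$ attains it iff some $v\in h$ satisfies
\begin{equation}\label{e:compat}
0\le 2x_ev_e\le1\quad\text{for all }e .
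\end{equation}

Following Tutte's argument for lifting modular flows, take any $v\in h$.
The polytope of real flows $y$ with $\lfloor v_e\rfloor\le y_e\le\lceil v_e\rceil$ is non-empty, so it contains an integer flow $y$, by total unimodularity.
Then $v^0=v-y\in h$ has $|v^0_e|<1$ for all $e$, and it vanishes exactly on $Z$.
Let $\varepsilon_e$ be the sign of $v_e^0$.
Any orientation with these signs off $Z$ satisfies \eqref{e:compat} with $v^0$.

Conversely, suppose that $x$ and $v$ satisfy \eqref{e:compat}, and put $y=v-v^0\in\cF$.
Then $y_e\in\{0,2x_e\}$ for all $e$.
For $e\notin Z$, we have $y_e=0$ iff $x_e$ has sign $\varepsilon_e$.
So $x-y$ is an orientation in the class of $x$ with the prescribed signs.
\end{proof}

\subsection{Counting the maximizers.}

For $Z\subset E$, let $\nu(G,Z)$ be the number of classes of orientations with prescribed values off $Z$.
It is the number of subset sums of $Z$ in $\bZ^E/(\cF\oplus\cC)$, so it does not depend on the prescribed values.
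The case $Z=E$ of the next result is a theorem of Gioan \cite{Gi}.

\begin{prop}\label{p:trees}
The number $\nu(G,Z)$ equals the number of distinct sets $T\cap Z$, as $T$ ranges over the spanning trees of $G$.
\end{prop}

\begin{proof}
Both numbers equal $1$ if $Z=\emptyset$, and neither changes when a loop or a bridge is dropped from $Z$.
Let $e\in Z$ be any other edge.
By induction it suffices to prove
\begin{equation}\label{e:dc}
\nu(G,Z)=\nu(G/e,Z-e)+\nu(G-e,Z-e),
\end{equation}
since the count of the sets $T\cap Z$ obeys this recursion.

Let $O$ be the set of orientations of $E-e$ with the prescribed values off $Z$.
Write $x^\pm$ for the extensions of $x\in O$ by $x_e=\pm\frac12$.
Let $\cF_0$ and $\cC_0$ be the flows and cuts that vanish on $e$, and let $V$ be the set of classes in $O$ modulo $\cF_0\oplus\cC_0$.
By Lemma \ref{l:orient}(2), $x^+\equiv x'^+$ in $\cS(G)$ iff $[x]=[x']$ in $V$, and likewise for the minus sign.
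Draw an arrow $[x]\to[x']$ whenever $x^+\equiv x'^-$.
At most one arrow enters and at most one leaves each element of $V$, and
\[
\nu(G,Z)=2|V|-\#\{\text{arrows}\}.
\]
For an arrow, write $x^+-x'^-=y+z$ with $y\in\cF$ and $z\in\cC$.
By Lemma \ref{l:orient}(2), $(y_e,z_e)$ is $(1,0)$ or $(0,1)$.
Call it a flow arrow or a cut arrow accordingly; the type does not depend on the representatives.

The flows of $G/e$ are the restrictions of those of $G$, and its cut lattice is $\cC_0$.
So the ends of a flow arrow agree in $\cS(G/e)$.
Conversely, let $x,x'\in O$ agree in $\cS(G/e)$, and apply Lemma \ref{l:orient}(2) to $G/e$.
Lift the flow part of $x-x'$ to $G$, and write it as a sum of cycles directed along it.
Subtracting these cycles one at a time keeps us in $O$, and each step either fixes the class in $V$ or traverses a flow arrow.
Hence $\nu(G/e,Z-e)$ is the number of components of the graph of flow arrows on $V$.

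This graph has no circuit.
A circuit of length $\ell$ would give $\ell e=y+z$ with $y\in\cF$ and $z\in\cC_0$; pairing with $z$ shows that $z=0$, so $e$ would be a loop.
Therefore $\nu(G/e,Z-e)=|V|-\#\{\text{flow arrows}\}$.
Exchanging flows and cuts gives $\nu(G-e,Z-e)=|V|-\#\{\text{cut arrows}\}$, and \eqref{e:dc} follows.
\end{proof}

\subsection{Criteria for fibering.}

\begin{proof}[Proof of Theorem \ref{t:coeff}]
Combine Theorems \ref{t:NW} and \ref{t:OS} with Propositions \ref{p:max} and \ref{p:trees}.
Replacing $u_e$ by $-u_e$ modulo $1$ changes neither $Z$ nor $u_e(1-u_e)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:fiber}]
The diagram is reduced, so each edge of $G$ lies in some spanning tree and is omitted from another.
If $Z(K)\neq\emptyset$, the leading coefficient is thus at least $2$, and $K$ does not fiber.

If $Z(K)=\emptyset$, then $\varphi$ has a unique maximizer, and it remains to check that the exterior is irreducible.
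If not, then $\Sigma(L)=Y'\#Y''$ with $K\subset Y'$ and $Y''\ne S^3$.
The prime summands of $\Sigma(L)$ are the branched double covers of the prime factors of $L$ \cite{KT}.
These factors are non-trivial, non-split alternating links \cite{Me}, so $|H_1(Y'')|>1$.
By additivity of $d$, the number of maximizers is a multiple of $|H_1(Y'')|$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:current}]
The two resolutions of $e$ are connected alternating diagrams whose determinants sum to $\det L$.
Their branched double covers are $L$-space fillings of the exterior of $\kappa_e$.
Additivity of the determinants places the meridian of $\kappa_e$ between their slopes, in the interval that misses the rational longitude.
So $\kappa_e$ is Floer minimal by Theorem \ref{t:RR}.

The current is proportional to $v=\pi(e)$.
Since $|v|^2<1$, a coordinate of $v$ is an integer only if it is zero.
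Now apply Theorem \ref{t:fiber}.
\end{proof}

\noindent{\em Example.}
The Borromean rings have Tait graph $K_4$ and determinant $16$.
The flow $\pi(e)$ takes the value $\frac12$ on $e$, $\pm\frac14$ on the four adjacent edges, and $0$ on the opposite edge.
So $\kappa_e$ is a non-fibered Floer minimal knot of order $4$ in an $L$-space of order $4^2$.
Thus (Q2) fails even when $|H_1(Y)|=\theta^2$.

\section{Simple knots and the Farey graph.}\label{s:branched}

In this section and the next, $K=K(p,q,k)$, and $X$ is its exterior.
We keep the notation of Subsection \ref{ss:notation}.

\subsection{Weighted arcs.}

Define $v_{-1}=(1,0)$, $v_0=(0,1)$, and $v_i=d_iv_{i-1}+v_{i-2}$.
Then $v_n=(q,p)$ and $\det(v_i,v_n)=\pm r_i$.
Since $\xi\equiv(q'k/p)v_n\pmod{\bZ^2}$, we have $\det(v_i,\xi)\equiv\pm u_i\pmod1$.
Call a primitive vector $v$ {\bf null} if $\det(v,\xi)\in\bZ$.
The vectors $v_{-1}$ and $v_n$ are null, while $v_0$ and $v_{n-1}$ are not.
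As $\theta>1$, a Farey triangle has at most one null vertex.

The strip of Farey triangles from $v_{-1}$ to $v_n$ consists of
\[
\sigma_{i,j}=\{v_i,\ v_{i-1}+(j-1)v_i,\ v_{i-1}+jv_i\},\qquad 0\le i<n,\quad 1\le j\le d_{i+1},
\]
in lexicographic order.
The strip enters and leaves $\sigma_{i,j}$ through its two edges containing $v_i$.
Each of $v_{-1}$ and $v_n$ lies in one triangle.
Every other null vertex lies in $a+1$ consecutive triangles, where $a=d_{i_b+1}+1\ge2$ for the vertex $v_{i_b}$, and $a=1$ for the rest.
We call $a$ the {\bf multiplicity} of the vertex.

Each Farey triangle determines a triangulation of $\bR^2$ with vertex set $\xi+\bZ^2$ and edges parallel to its three vectors.
If the Farey triangle has a null vertex $v$, then the origin is interior to an edge parallel to $v$.
Otherwise it is interior to a triangle.
For each vertex $P$ of this edge or triangle, project the segment $[0,P]$ to an arc $\lambda_P\subset T$ from $x_0$ to $x_k$.
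Give $\lambda_P$ the weight $\theta$ times the barycentric coordinate of the origin at $P$.
These weights are positive integers with sum $\theta$.

Passing to the next triangle of the strip flips the diagonal of each parallelogram spanned by the shared Farey edge.
If that Farey edge has a null vertex, the weighted arcs do not change.
Otherwise we call the flip {\bf active}.
The origin is then interior to a parallelogram $P_0P_1P_2P_3$ whose diagonal $P_0P_2$ is replaced by $P_1P_3$.
Since $P_0+P_2=P_1+P_3$, the weights at $P_0$ and $P_2$ drop by a positive integer $w$, and those at $P_1$ and $P_3$ rise by $w$.
Number the active flips $1,\dots,N$, and let $w_1,\dots,w_N$ be their values of $w$.

\begin{lem}\label{l:sum}
The values $w_f$ of the active flips between the triangles containing $v_{i_b}$ and those containing $v_{i_{b+1}}$ sum to $s_b$.
\end{lem}

\begin{proof}
Before and after a flip, form the product of the barycentric coordinates of the origin at the two ends of the diagonal.
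For an inactive flip, both products vanish.
For an active flip, they sum to $w/\theta$.
Indeed, if the old coordinates at $P_0,P_1,P_2$ are $x,y,z$ with $x\le z$, then the new ones at $P_1,P_2,P_3$ are $x+y,\,z-x,\,x$, and $w/\theta=x=xz+(x+y)x$.

In the triangulation for $\sigma_{i,j}$, the two diagonals in question are the sides not parallel to $v_i$.
They meet at a vertex whose coordinate is $u_i$ or $1-u_i$, so their two products sum to $u_i(1-u_i)$.
Now sum over the $\sigma_{i,j}$ with $i_b<i<i_{b+1}$.
The first of these is the last triangle containing $v_{i_b}$, the last is the first containing $v_{i_{b+1}}$, and the flips into the first and out of the last are inactive.
\end{proof}

\subsection{The branched surface.}

Write $L(p,q)=V_\alpha\cup(T\times[0,N+1])\cup V_\beta$, so that $K$ consists of $\delta$, $\epsilon$, and $\{x_0,x_k\}\times[0,N+1]$.
For $0\le f\le N$, take the weighted arcs present after $f$ active flips, and form the {\bf walls} $\lambda_P\times[f,f+1]$ with the same weights.
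Co-orient the walls using the orientations of the arcs.
The two lowest walls end on $\alpha$, and we extend them by the two halves into which $\delta$ cuts $D_\alpha$.
Extend the two highest walls by the halves of $D_\beta$.

At height $f\in\{1,\dots,N\}$, the arcs $\lambda_{P_0},\dots,\lambda_{P_3}$ cut $T$ into two quadrilaterals, each having these four sides in cyclic order.
Add both quadrilaterals, bent into saddles: the sides $\lambda_{P_0},\lambda_{P_2}$ turn down, and the {\bf upper sides} $\lambda_{P_1},\lambda_{P_3}$ turn up, to become tangent to the walls.
The co-orientations of the four sides alternate between inward and outward, so they extend across each saddle.
One quadrilateral, $Q_f$, is co-oriented upward, and the other, $Q_f'$, downward.
Intersecting with $X$ gives a co-oriented branched surface $\cB$.

For integers $0\le y_f\le w_f$, the weights $y_f$ on $Q_f$ and $w_f-y_f$ on $Q_f'$ satisfy the branch equations.
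Let $F(\by)$ be the surface they determine.
Its boundary crosses a meridian $\theta$ times, always in the same direction, so it represents a generator of $H_2(X,\del X)\cong\bZ$.
Each component runs over a wall and so represents a positive multiple of this generator.
Hence $F(\by)$ is connected, and it is a Seifert surface.

Cutting $X$ along $\cB$ leaves {\bf regions} $R_0,\dots,R_N$, where $R_f$ contains the heights between $f$ and $f+1$.
Let $\del_-R$ and $\del_+R$ be the parts of the boundary of a region at which the co-orientation points in and out.
We call the sides of the walls negative and positive accordingly.

\begin{lem}\label{l:regions}
If the arcs of $R_f$ come from a null vertex of multiplicity $a$, other than $v_{-1}$ and $v_n$, then $R_f$ is a solid torus and $\del_\pm R_f$ are annuli that wind $a$ times around it.
Every other region is a ball, and $\del_\pm R_f$ are disks.
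\end{lem}

\begin{proof}
Suppose first that there are three arcs.
Then $R_f$ is a hexagonal prism whose six walls alternate in sign.
A main diagonal of the hexagon divides the top into $Q_{f+1}$ and $Q'_{f+1}$.
Each half abuts three walls and smoothly joins the outer two.
The middle wall corresponds to the vertex opposite the side being flipped.
The bottom is divided in the same way, but by a different diagonal, because the flips into and out of a Farey triangle flip different sides.
So $\del_-R_f$ consists of three walls joined in a chain by $Q_f$ and $Q'_{f+1}$, and it is a disk.
The same holds for $\del_+R_f$.

Suppose next that there are two arcs, forming a closed geodesic parallel to a null vertex $v\ne v_{-1},v_n$.
Then $R_f$ is an annulus times an interval, with a positive and a negative wall on each side.
Two spanning arcs divide the top into a quadrilateral joining the positive walls and one joining the negative walls, and likewise for the bottom.
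The spanning arcs are the $\lambda_P$ for the two vertices $P$ opposite the edge through the origin.
These are taken in the last of the $a+1$ triangulations for the top, and in the first for the bottom.
Each of the $a$ intervening flips moves the two vertices by $v$ and $-v$.
So the top and bottom differ by the $a$-th power of a Dehn twist, and $\del_\pm R_f$ are annuli winding $a$ times.

Finally, $R_0$ and $R_N$ are balls in which $\del_\pm$ consists of two walls joined by one quadrilateral.
\end{proof}

Every region is thus a product from $\del_-$ to $\del_+$, except for $m$ {\bf harmonic regions} $R_{f_1},\dots,R_{f_m}$.
These have multiplicities $a_b=d_{i_b+1}+1$.

\subsection{The infinite cyclic cover.}

Let $\tX\to X$ be the infinite cyclic cover, and let $\tau$ generate its deck group.
Label the lifts of $R_f$ as $R_f^h$, $h\in\bZ$, so that crossing a sector positively raises $h$ by the weight of the sector in $F(\mathbf 0)$.
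Thus $\tau R_f^h=R_f^{h+1}$.
Crossing a wall of weight $x$ leads from $R_f^h$ to $R_f^{h+x}$.
Crossing $Q_f$ leads from $R_{f-1}^h$ to $R_f^h$, and crossing $Q'_f$ leads from $R_f^h$ to $R_{f-1}^{h+w_f}$.

Call $\bh=(h_0,\dots,h_N)\in\bZ^{N+1}$ {\bf admissible} if $0\le h_{f-1}-h_f\le w_f$ for all $f$.
The union $\tX(\bh)$ of the regions $R_f^h$ with $h\le h_f$ then has as its frontier a lift $F_\bh$ of $F(\by)$, where $y_f=h_{f-1}-h_f$.
Admissible vectors are closed under coordinatewise minima and maxima, and under adding $\one=(1,\dots,1)$.

If $\bh\le\bh'$ are admissible, then they are joined by a {\bf chain} of admissible vectors that raises one coordinate by one at each step.
To see this, add the missing regions $R_f^h$ in lexicographic order of $(h,f)$.
We push the surfaces of a chain slightly apart.
Two consecutive ones then cobound the union of a region and an interval bundle.
If the region is not harmonic, they are parallel.

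If the region is harmonic, they cobound an {\bf elementary piece} of order $a=a_b$.
By this we mean $(F\times[0,1])\cup_AW$, where $W$ is a solid torus and $A$ is a homologically essential annulus in the interior of $F\times\{1\}$ that winds $a\ge2$ times around $W$.
In our case $A$ is essential because the core of $\del_-R$ crosses a wall once, and so meets a proper arc of the surface once.
One may equally attach $W$ at the bottom.
An elementary piece $M$ is irreducible, $\del_\pm M$ are incompressible, and
\begin{equation}\label{e:piece}
H_2(M,\del_\pm M)=0,\qquad H_1(M,\del_\pm M)=\bZ/a,
\end{equation}
the latter generated by the core of $W$.

Let $\gamma_b^h$ be the core of $R_{f_b}^h$, and put $\bg(\bh)=(g_1(\bh),\dots,g_m(\bh))=(h_{f_1},\dots,h_{f_m})$.
By Lemma \ref{l:sum}, the values of $\bg$ are exactly the integer vectors with
\begin{equation}\label{e:box}
0\le g_b-g_{b+1}\le s_b,\qquad 1\le b<m .
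\end{equation}
A compact connected surface $S\subset\tX$ homologous to $F_\bh$ separates the two ends of $\tX$.
Let $\Lambda(S)\subset H_1(\tX)$ be the image of the first homology of the side below $S$, and write $\Lambda(\bh)=\Lambda(F_\bh)$.

\begin{lem}\label{l:homology}
\begin{enumerate}
\item Any such surface $S$ has $\chi(S)\le\chi(F_\bh)$. If equality holds, then $H_1(S;\bQ)\to H_1(\tX;\bQ)$ is an isomorphism. In particular, each $F(\by)$ is taut.
\item We have $\gamma_b^h\in\Lambda(\bh)$ iff $h\le g_b(\bh)$.
\item The surfaces $F_\bh$ and $F_{\bh'}$ project to isotopic surfaces in $X$ iff $\bg(\bh)-\bg(\bh')$ is a constant vector.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Chains cut $\tX$ into products and elementary pieces, so $F_\bh\to\tX$ is a rational homology equivalence by \eqref{e:piece}.
There are translates of $F_\bh$ on both sides of $S$, so each class in $H_1(\tX;\bQ)$ is represented on both sides.
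By Mayer--Vietoris it comes from $S$.
Hence $b_1(S)\ge b_1(F_\bh)$.

(2) If $h\le g_b(\bh)$, then $\gamma_b^h\subset\tX(\bh)$.
Otherwise, a chain upward from $\bh$ adds $R_{f_b}^h$ at some step $\bj<\bj'$.
By \eqref{e:piece}, $\gamma_b^h$ is non-zero in $H_1(\tX(\bj'),\tX(\bj))$.
This group injects into $H_1(\tX,\tX(\bj))$, because $H_2(\tX,\tX(\bj'))=0$.
So $\gamma_b^h\notin\Lambda(\bj)\supset\Lambda(\bh)$.

(3) An isotopy in $X$ lifts to one from $F_\bh$ to a translate of $F_{\bh'}$, and it preserves $\Lambda$. Now apply (2).
Conversely, translate so that $\bg(\bh)=\bg(\bh')$.
Chains from $\min(\bh,\bh')$ to $\bh$ and to $\bh'$ pass no harmonic region, and each of their steps projects to an isotopy in $X$.
\end{proof}

By \eqref{e:box}, the taut surfaces $F(\by)$ fall into exactly $\prod_b(s_b+1)$ isotopy classes.
If $m=0$, then a chain from $\bh$ to $\bh+\one$ shows that $X$ fibers, and a fiber is the only taut Seifert surface.
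We assume from now on that $m\ge1$.

\section{There are no other taut surfaces.}\label{s:classify}

Call a connected surface $S\subset\tX$ {\bf taut} if it is homologous to $F_\bh$, has one boundary curve in each component of $\del\tX$, and has $\chi(S)=\chi(F_\bh)$.
Lifts of taut Seifert surfaces are taut, and taut surfaces are incompressible.
For admissible $\bh\le\bh'\le\bh+\one$, let $M(\bh,\bh')$ be the part of $\tX$ between $F_\bh$ and $F_{\bh'}$.
It embeds in $X$ cut along the image of $F_\bh$.

\subsection{Pushing past a solid torus.}

\begin{lem}\label{l:tori}
The manifold $M=M(\bh,\bh')$ is irreducible, and every torus in $M$ containing a homotopically non-trivial curve bounds a solid torus.
\end{lem}

\begin{proof}
Irreducibility follows from the decomposition along a chain.
In an irreducible manifold, a compressible torus bounds a solid torus or lies in a ball.
So it suffices to show that $X-F(\by)$ contains no closed incompressible surface.

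Place the saddles of $F(\by)$ at distinct heights.
In the level torus through a saddle point, $F(\by)$ traces a connected graph containing a cross that joins the four corners of a quadrilateral.
The complement of this graph consists of disks.
A closed incompressible surface can be isotoped off all these disks.
But they cut $X-F(\by)$ into balls and solid tori, since the complement of $F(\by)$ in a regular level consists of disks and at most one annulus.
\end{proof}

Suppose that a chain from $\bh$ to $\bh'$ passes a harmonic region.
Let $\gamma$ be the core of the last one, and let $a$ be its multiplicity.
Then $M=M'\cup_AW$, where $M'$ is the part of $M$ preceding that region and $W$ is a solid torus with core $\gamma$.

\begin{lem}\label{l:push}
A taut surface $S\subset M$ can be isotoped in $M$ so that either
\begin{enumerate}
\item $S\subset M'$, or
\item there is a taut surface $S^-\subset M'$ below $S$ such that $S^-$ and $S$ cobound an elementary piece of order $a$ with core $\gamma$.
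\end{enumerate}
The analogous statement holds with above and below exchanged.
\end{lem}

\begin{proof}
Isotope $S$ to minimize $|S\cap A|$.
Then $S\cap A$ consists of essential circles, and $S\cap W$ consists of incompressible annuli $A_1,\dots,A_\ell$.
By minimality none is parallel into $A$, so they are nested parallel copies of $\del W-A$.
Number them so that $A_\ell$ is nearest to $\gamma$, and let $W_0\supset\gamma$ be the solid torus that $A_\ell$ cuts off from $W$.
If $\ell=0$, we have (1).
If $\ell=1$, then $W_0$ lies below $S$, and replacing $A_1$ by $W_0\cap A$ gives (2).

Suppose that $\ell\ge2$.
Let $B\subset A$ be an annulus running between a boundary circle $c$ of $A_\ell$ and the adjacent circle $c'$ of $A_{\ell-1}$.
Then $B$ and $W_0$ lie on opposite sides of $S$.
The curves $c$ and $c'$ represent the same non-zero class in $H_1(\tX;\bQ)$.
By Lemma \ref{l:homology}(1), they do so in $S$ as well, so they cobound a subsurface $S_0$ of the interior of $S$.
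The connected surface $(S-S_0)\cup B$ is homologous to $S$ and has Euler characteristic $\chi(S)-\chi(S_0)$.
By Lemma \ref{l:homology}(1) again, $S_0$ is an annulus.

By Lemma \ref{l:tori}, the torus $S_0\cup B$ bounds a solid torus $U$.
Each component of $S-S_0$ reaches $\del M$, so the interior of $U$ misses $S$.
It lies on the same side of $S$ as $B$, and so it misses $W_0$.
If $c$ winds once around $U$, then pushing $S_0$ across $U$ and off $B$ reduces $|S\cap A|$.
Otherwise, shrink $W_0$ slightly and join it to $c\subset\del U$ by an annulus.
A regular neighborhood of the union is Seifert fibered over the disk with two exceptional fibers, and its regular fiber is homotopic to $c$.
Its boundary contradicts Lemma \ref{l:tori}.

The same argument applies upside down.
\end{proof}

\subsection{The order of the harmonic regions.}

The next lemma shows that the inequalities \eqref{e:box} are forced by homology.

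\begin{lem}\label{l:cross}
Let $\bj$ be admissible, and put $h=g_b(\bj)+1$.
If raising the $b$-th coordinate of $\bg(\bj)$ by one violates \eqref{e:box}, then $a_b\gamma_b^h\notin\Lambda(\bj)$.
\end{lem}

\begin{proof}
Either $g_{b-1}(\bj)=g_b(\bj)$ or $g_b(\bj)-g_{b+1}(\bj)=s_b$.
Exchanging $V_\alpha$ and $V_\beta$ exchanges the $Q_f$ with the $Q_f'$, and it exchanges these two cases.
So assume the first.
Raise $\bj$ so that $j_f=h-1$ for all $f\ge f_{b-1}$.
It stays admissible, and $\Lambda(\bj)$ can only grow.

For $f_{b-1}\le f\le f_b$, let $D_f$ be the union of the negative walls of $R_f^h$ and its face $Q'_{f+1}$.
The regions across $D_f$ are lifts of $R_f$ or $R_{f+1}$ with label less than $h$, so $D_f\subset\tX(\bj)$.
Let $\eta_f$ be an arc joining the two upper sides of the lift of $Q_f$ that lies between $R_{f-1}^h$ and $R_f^h$.
We compare $\eta_f$ and $\eta_{f+1}$ in $H_1(R_f^h,D_f)$.

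Suppose that $R_f$ is a hexagonal prism.
Number its walls cyclically so that the odd ones are negative and $Q'_{f+1}$ abuts walls $1,2,3$.
Then $D_f$ has two components, one of which is wall $5$.
The arc $\eta_f$ joins wall $5$ to wall $1$ or $3$, and $\eta_{f+1}$ joins wall $5$ to the diagonal in $\del Q'_{f+1}$.
As $R_f$ is a ball, $\eta_f=\pm\eta_{f+1}$.

Suppose that $R_f$ is a solid torus of multiplicity $a\ge1$ with core $\gamma$.
Then $D_f$ is a disk.
The arc $\eta_f$ closes up in $D_f$ to the core of $\del_-R_f^h$, and $\eta_{f+1}$ closes up across $Q'_{f+1}$ to the core of the top annulus.
So $\eta_f=\pm a\gamma$ and $\eta_{f+1}=\pm\gamma$.

Every solid torus strictly between $R_{f_{b-1}}$ and $R_{f_b}$ has $a=1$.
Hence in $H_1(\tX,\tX(\bj))$ we have
\[
\gamma_{b-1}^h=\pm\eta_{f_{b-1}+1}=\dots=\pm\eta_{f_b}=\pm a_b\gamma_b^h .
\]
The left side is non-zero by Lemma \ref{l:homology}(2).
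\end{proof}

\begin{prop}\label{p:horizontal}
Every taut surface $S\subset M(\bh,\bh')$ is isotopic in $M(\bh,\bh')$ to $F_\bj$ for some admissible $\bj$ with $\bh\le\bj\le\bh'$.
\end{prop}

\begin{proof}
We induct on the number of harmonic regions in $M=M(\bh,\bh')$.
If there are none, then $M$ is a product, and $S$ is isotopic to a level by \cite[Proposition 3.1]{Wa}.
Otherwise apply Lemma \ref{l:push}, with $\gamma=\gamma_b^h$.
In case (1) we are done by induction.
In case (2), induction and an ambient isotopy let us assume that $S^-=F_\bj$, where $\bh\le\bj\le\bh'$ and $g_b(\bj)=h-1$.
By \eqref{e:piece},
\[
\Lambda(S)=\Lambda(\bj)+\bZ\gamma,\qquad a_b\gamma\in\Lambda(\bj).
\]
By Lemma \ref{l:cross}, raising the $b$-th coordinate of $\bg(\bj)$ gives the value of $\bg$ at some admissible vector $\mathbf l$.
The vector $\bj^*=\min(\max(\mathbf l,\bj),\bh')$ has the same value of $\bg$, and $\bj\le\bj^*\le\bh'$.
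Hence $M(\bj,\bj^*)$ is an elementary piece with core $\gamma$, and $\Lambda(\bj^*)=\Lambda(S)$.

Take a chain from $\bj$ to $\bh'$ through $\bj^*$.
Working in $M(\bj,\bh')$, apply Lemma \ref{l:push} to each harmonic region above $F_{\bj^*}$, from the top down.
Case (2) never occurs, since it would put the core of that region in $\Lambda(S)=\Lambda(\bj^*)$, contrary to Lemma \ref{l:homology}(2).
So we can isotope $S$ into $M(\bj,\bj^*)$.
The part between $F_\bj$ and $S$ is still an elementary piece of order $a_b$.

Finally, apply Lemma \ref{l:push} upside down to $M(\bj,\bj^*)$.
In case (2), the part above $S$ would also be an elementary piece of order $a_b$.
Then $H_1(M(\bj,\bj^*),F_\bj)$ would have order $a_b^2$, by \eqref{e:piece}, whereas it has order $a_b$.
So case (1) holds, $S$ lies in a collar of $F_{\bj^*}$, and $S$ is isotopic to $F_{\bj^*}$.
\end{proof}

\subsection{Conclusion.}

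The last lemma is due to Scharlemann and Thompson \cite{ST} for knots in $S^3$.
We repeat Kakimizu's argument \cite{Ka}, since our surfaces may have several boundary components.

\begin{lem}\label{l:connect}
Every taut Seifert surface $S$ is joined to $F=F(\mathbf 0)$ by a sequence of taut Seifert surfaces in which consecutive terms are disjoint up to isotopy.
\end{lem}

\begin{proof}
Isotope $S$ so that $\del S\cap\del F=\emptyset$ and $S\cap F$ consists of essential circles.
Fix a lift $\widetilde S$, and induct on the number of lifts of $F$ that it meets.
If there are none, we are done.
Otherwise let $\widetilde F$ be the highest.
Let $S'$ and $S''$ be the frontiers of the intersection and the union of the sides below $\widetilde S$ and $\widetilde F$.
Then $\chi(S')+\chi(S'')=2\chi(F)$, and neither surface contains a sphere.

Each of $S'$ and $S''$ meets each component of $\del\tX$ in one curve.
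So each has a single component with boundary, and that component is homologous to $\widetilde F$.
By Lemma \ref{l:homology}(1), both of these components are taut.
Push the one in $S'$ slightly downward, and call it $S_1$.
Since $\tau^{-1}\widetilde S$ lies below $\widetilde F$, the surface $S_1$ lies between $\tau^{-1}\widetilde S$ and $\widetilde S$.
It thus projects to a taut Seifert surface disjoint from $S$.
It meets fewer lifts of $F$ than $\widetilde S$ does, and still in essential circles.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:count}]
A taut Seifert surface disjoint from some $F(\by)$ lifts to some $M(\bh,\bh+\one)$.
By Proposition \ref{p:horizontal}, it is isotopic to some $F(\by')$.
By Lemma \ref{l:connect} and induction, every taut Seifert surface is isotopic to one of the $F(\by)$.
We counted their isotopy classes at the end of Section \ref{s:branched}.
\end{proof}

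\section{Other $L$-spaces.}\label{s:counter}

Let $W(r,s)$ denote $(r,s)$-surgery on the Whitehead link, with the chirality for which $W(1,1)$ is the Poincar\'e sphere.
A dot marks an unfilled component.
The link has unknotted, interchangeable components and linking number zero.
We use three known facts.
\begin{enumerate}
\item For non-zero $r,s\in\bQ$, the manifold $W(r,s)$ is an $L$-space iff $r\ge1$ and $s\ge1$ \cite[Theorem 1.1]{Sa}.
\item For $r=a/b$ in lowest terms with $a,b>0$, the manifold $W(r,\cdot)$ has Alexander polynomial $bt^2+(a-2b)t+b$. If $b=1$, it is a once-punctured torus bundle \cite{HMW}.
\item The manifold $W(r,\cdot)$ is hyperbolic unless $r\in\{0,1,2,3,4,\infty\}$ \cite{MP}.
\end{enumerate}
The polynomial in (2) comes from the evident genus one Seifert surface, whose rational Seifert matrix is $\left(\begin{smallmatrix}b/a&1\\0&1\end{smallmatrix}\right)$ up to sign.

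\begin{proof}[Proof of Theorem \ref{t:counter}]
The manifold $M=W(\cdot,5)$ is the sister of the figure-eight knot exterior.
Its amphichirality is well known (see \cite{MP}), and we recall how it acts on slopes.
By (2), the monodromy of $M$ has trace $-3$, so it is conjugate to $-\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$.
This matrix commutes with $\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$, which has determinant $-1$.
Hence $M$ has an orientation-reversing self-homeomorphism.
It fixes the slope $0$, so it acts on the other slopes by $1/r\mapsto c-1/r$ for some integer $c$.
It preserves the set of $L$-space slopes, which by (1) is given by $0\le1/r\le1$.
So $c=1$, and
\[
Y:=W(a,5)\cong-W\big(a/(a-1),5\big).
\]
This is an $L$-space with $H_1(Y)=\bZ/a\oplus\bZ/5\cong\bZ/5a$.

Let $K_1$ and $K_2$ be the cores of the $5$-surgery in these two descriptions of $Y$.
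Both have order $5$.
By (1), the slope $5$ is interior to the $L$-space interval of each exterior, so both are Floer minimal by Theorem \ref{t:RR}.
By (2), $K_1$ fibers, while the Alexander polynomial of $K_2$ has leading coefficient $a-1\ge2$.
So $K_2$ does not fiber, and its exterior is hyperbolic by (3).
\end{proof}

\end{document}
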